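# Localization for transversally elliptic operators and two index theorems for foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every multiplicity in the index of an arbitrary transversally elliptic symbol as an explicit finite sum of elliptic indices on orbifolds. The formula holds integrally, and also for leafwise operators on foliations. We deduce a local formula, without eta invariants, for the basic index on an arbitrary compact Riemannian foliation. We also prove the longitudinal index theorem proposed by Baldare and Benameur.

## 1. Introduction

### Three problems and what was known

**Multiplicities.** Atiyah and Singer [A] defined the index of a $G$-transversally elliptic operator and reduced its computation to an algorithm. Berline, Vergne and Paradan [BV, PV] computed its character as a distribution near each element of $G$. De Concini, Procesi and Vergne [DPV3, V2] obtained the multiplicities as limits of piecewise polynomial functions, constructed by Fourier transform. Kasparov [Ka] wrote the index as a $KK$-product. Closed formulas in terms of ordinary elliptic indices were known for special symbols or actions, notably elliptic symbols [AS] and locally free actions [A, Kw].

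**The basic index.** El Kacimi [EK, Problème 2.8.9] asked for a formula for the index of a basic transversally elliptic operator on a compact Riemannian foliation. Two results for Dirac operators were known.

- Brüning, Kamber and Richardson [BKR] gave a formula involving eta invariants, under topological assumptions on the strata.
- Gorokhovsky and Lott [GL] gave a local formula when the Molino sheaf is abelian, its holonomy is trivial, and the isotropy groups are connected. They note that [BV, PV] is not explicit enough to yield a local formula.

A general cohomological formula is listed as open in [L].

**The longitudinal index.** Baldare and Benameur [BB] defined the index of a leafwise $G$-transversally elliptic operator on a closed foliated manifold $(M,F)$. Its multiplicities lie in $K_*(C^*(M,F))$. They proved Atiyah's axioms and proposed a topological index. Equality of the two indices was known for trivial $G$ [CS] and for a single leaf [A, Ka]. Baldare [Ba] proved a cohomological formula for fibrations.

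### Results

Let a torus $T$ act on a closed foliated manifold $(M,F)$, preserving each leaf. The classical case is $F=TM$. Let $\Lambda\subset\mathfrak t^*$ be the character lattice, and identify $\mathfrak t=\mathfrak t^*$ by an inner product. Define
$$\mu:F^*\to\mathfrak t^*,\qquad \langle\mu(\xi),Y\rangle=-\xi(Y_M),\qquad F_T^*=\mu^{-1}(0),$$
where $Y_M(x)=\frac{d}{dt}\big|_0e^{tY}x$.

Let $\mathcal S$ be the finite set of isotropy algebras $\mathfrak t_x$. For $\mathfrak s\in\mathcal S$ put $S=\exp\mathfrak s$ and $M_{\mathfrak s}=\{x:\mathfrak t_x=\mathfrak s\}$, and let $N_{\mathfrak s}$ be the normal bundle of $M_{\mathfrak s}$. The torus $T/S$ acts on $M_{\mathfrak s}$ with finite stabilizers. The quotient is a foliated orbifold, usually noncompact.

For $\gamma\in\mathfrak t$ write
$$\gamma=\beta_{\mathfrak s}+\gamma_{\mathfrak s},\qquad \beta_{\mathfrak s}\in\mathfrak s,\quad \gamma_{\mathfrak s}\perp\mathfrak s .$$
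Call $\gamma$ *generic* if the $\beta_{\mathfrak s}$, $\mathfrak s\in\mathcal S$, are pairwise distinct. This excludes finitely many proper subspaces.

Fix a generic $\gamma$. Choose an invariant leafwise $1$-form $\theta_{\mathfrak s}$ on $M_{\mathfrak s}$ with $\mu(\theta_{\mathfrak s})=\gamma_{\mathfrak s}$. For a homogeneous transversally elliptic symbol $\sigma$, put
$$\sigma_{\mathfrak s}(x,\xi)=\sigma\big(x,\xi+\theta_{\mathfrak s}(x)\big),\qquad (x,\xi)\in F_T^*(M_{\mathfrak s}).$$
We shall see that $\sigma_{\mathfrak s}$ is invertible outside a compact set.

Let $N^-_{\mathfrak s}\subset N_{\mathfrak s}\otimes\mathbb C$ be the sum of the weight bundles whose weight is negative on $\beta_{\mathfrak s}$. The Euler class $e_{\mathfrak s}=\lambda_{-1}(N_{\mathfrak s}\otimes\mathbb C)$ has the formal inverse
$$e_{\mathfrak s}^{-1}=(-1)^{\operatorname{rk}N^-_{\mathfrak s}}\det N^-_{\mathfrak s}\otimes\sum_{k\ge0}\operatorname{Sym}^k(N^-_{\mathfrak s}\oplus N^-_{\mathfrak s}).$$

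**Theorem A (localization).** *For every $\sigma\in K_T^j(F_T^*)$ and every generic $\gamma$,*
$$\operatorname{Ind}(\sigma)=\sum_{\mathfrak s\in\mathcal S}\operatorname{Ind}\big(\sigma_{\mathfrak s}\otimes e_{\mathfrak s}^{-1}\big)$$
*as functions $\Lambda\to K_j(C^*(M,F))$. At each $\lambda\in\Lambda$ only finitely many symmetric powers contribute.*

At a given $\lambda$, each term is the index of a compactly supported leafwise elliptic symbol on the orbifold $M_{\mathfrak s}/(T/S)$. For elliptic $\sigma$ only $\mathfrak s=\mathfrak t$ contributes, and we recover the Atiyah–Segal formula. By (F4) below, the theorem computes all multiplicities for every compact Lie group.

**Theorem B (local basic index formula).** *On any compact Riemannian foliation, the index of any basic transversally elliptic differential operator is the finite sum (3) of integrals of characteristic forms. There is no hypothesis on the Molino sheaf, the isotropy groups or the strata.*

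**Theorem C (longitudinal index theorem).** *For every compact Lie group acting on $(M,F)$ as in [BB], the analytic index equals the topological index.*

The last map in the topological index of [BB] is the index on a representation with coefficients in $C^*(M,F)$. Its construction is only sketched there, so we define it precisely in §6.

### Sources of the ideas

Polarized inverses of Euler classes come from [A]. The decomposition $\gamma=\beta_{\mathfrak s}+\gamma_{\mathfrak s}$ comes from Paradan's norm-square localization [P]. An identity of the same shape as Theorem A is proved in [DPV1, §3] for the lattice functions that arise as indices of linear actions [DPV2]. Its terms are defined from the function itself, whereas ours are read off from the symbol, on any manifold or foliation. Lemma 3 is a $K$-theoretic relative of the wave front estimates of [KV]. Section 5 starts from the reduction in [EK, BKR], and §6 uses the transversal of [CS].

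## 2. Conventions and quoted results

Outside §5 we work in the setting of [BB]. The holonomy groupoid $\mathcal G$ is Hausdorff, and the compact Lie group $G$ acts by holonomy diffeomorphisms. The latter condition is automatic for a leaf-preserving action of a connected group. Put $B=C^*(M,F)$, and define $\mu$ and $F_G^*$ as above.

A $G$-bundle gives a Hilbert $B$-module $\mathcal E$ with a strongly continuous representation $U$ of $G$ by $B$-linear unitaries. Write $U_{\exp tY}=e^{itL_Y}$. Then $L_Y$ is a first order leafwise operator with principal symbol $\langle\mu,Y\rangle$.

The index is a homomorphism
$$\operatorname{Ind}:K^j_G(F_G^*)\to KK^j(C^*G,B)=\prod_{V\in\widehat G}K_j(B).$$
We write $\operatorname{Ind}(\sigma)(V)$ for the class of the operator on $\operatorname{Hom}_G(V,\mathcal E)$. For a torus the index is $R(T)$-linear, where $(e^\lambda f)(\lambda')=f(\lambda'-\lambda)$.

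Indices on open subsets and transverse submanifolds are transferred to $K_*(B)$ by the Morita extension maps of [CS], which respect composition. We omit these maps from the notation. Odd classes reduce to even classes on $(M\times S^1,F\times0)$, so in §§3–4 we take $j=0$.

We use the following facts.

**(F1) Symbols** [CS]. The norm closure of the order zero leafwise operators is an extension of $C(S^*F,\operatorname{End}E)$ by the compact operators on $\mathcal E$. Smooth invariant symbols have invariant quantizations.

**(F2) Excision** [A; BB, §3.2]. The index is defined on open foliated manifolds, and commutes with extension by zero from invariant open subsets.

**(F3) Embeddings** [A; BB, §5.1]. Let $i$ be an equivariant embedding of a closed manifold, transverse to the foliation, with normal bundle $N$. Let $i_!$ be multiplication by the Thom symbol of $N\otimes\mathbb C$, followed by extension by zero. Then $\operatorname{Ind}\circ\, i_!=\operatorname{Ind}$.

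**(F4) Change of group** [A, Lecture 4; BB, §4]. Let $G\subset G'$, with $G'$ compact and connected, and let $T$ be a maximal torus of $G'$. A $G$-transversally elliptic symbol $\sigma$ induces a $G'$-transversally elliptic symbol $\sigma'$ on $G'\times_GM$. Put
$$\sigma^T(\xi)=\sigma'(\xi)\boxtimes\sigma_{\bar\partial}\big(\mu(\xi)|_{\mathfrak t^\perp}\big),$$
where $\sigma_{\bar\partial}$ is the Dolbeault symbol at the base point of $G'/T$ and $\boxtimes$ is the graded product. Then $\sigma^T$ is $T$-transversally elliptic. The trivial representation has the same multiplicity in $\operatorname{Ind}(\sigma)$ and in $\operatorname{Ind}(\sigma^T)$. The multiplicity of $V$ is obtained by applying this to $\sigma\otimes V^*$.

**(F5) Localization in $K$-theory** [Se]. For a subspace $\mathfrak h\subset\mathfrak t$, let $\mathcal P_{\mathfrak h}\subset R(T)$ be the set of finite products of elements $1-e^\lambda$ with $\lambda|_{\mathfrak h}\ne0$. If a locally compact $T$-space $X$ has no $\mathfrak h$-fixed point, then every element of $K_T^*(X)$ is killed by an element of $\mathcal P_{\mathfrak h}$.

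**(F6) Orbifolds** [A, Kw, V1]. Let a torus $H$ act with finite stabilizers on a manifold $X$, regarded as a single leaf. Let $\mathcal O^g=[X^g/H]$, and let $N_g$ be the normal bundle of $X^g$. For $\tau\in K_H(T_H^*X)$,
$$\operatorname{Ind}(\tau)(0)=\sum_{g\in H}\int_{T^*\mathcal O^g}\frac{\operatorname{ch}_g(\tau)\,\operatorname{Td}(T\mathcal O^g\otimes\mathbb C)}{\operatorname{ch}_g\lambda_{-1}(N_g\otimes\mathbb C)} .$$
The sum is finite. Orbifold integrals include division by the order of the generic stabilizer. Cotangent bundles are oriented so that the Atiyah–Singer formula has no sign.

## 3. The terms of the formula

For $\mathfrak h\subset\mathfrak t$, the fixed manifold $M^{\mathfrak h}$ is transverse to $F$. Indeed, at a zero $x$ of a leafwise vector field, the flow acts trivially on $T_xM/F_x$. Hence $(T_xM)^{\mathfrak h}$ maps onto this quotient. The leafwise cotangent bundle of $M^{\mathfrak h}$ is the fixed set $(F^*)^{\mathfrak h}$.

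Fix $\mathfrak s\in\mathcal S$ and consider the closed set
$$Z_{\mathfrak s}=(F^*)^{\mathfrak s}\cap\mu^{-1}(\gamma_{\mathfrak s}).$$
For $x\in M^{\mathfrak s}$, the map $\mu$ sends $(F_x^*)^{\mathfrak s}$ onto $\mathfrak t_x^\perp$. If $\gamma_{\mathfrak s}\perp\mathfrak t_x$, then $\beta_{\mathfrak t_x}=\beta_{\mathfrak s}$, so $\mathfrak t_x=\mathfrak s$ by genericity. Thus $Z_{\mathfrak s}$ lies over $M_{\mathfrak s}$, and is an affine bundle modelled on $F_T^*(M_{\mathfrak s})$. An invariant section $\theta_{\mathfrak s}$ identifies the two spaces. Any two such identifications are homotopic.

The class $\sigma_{\mathfrak s}$ can be defined without choosing a representative. Put
$$X_{\mathfrak s}=\{(\xi,t)\in(F^*)^{\mathfrak s}\times[0,1]:\mu(\xi)=t\gamma_{\mathfrak s}\}.$$
By scaling, the part $t>0$ is homeomorphic to $Z_{\mathfrak s}\times(0,1]$, which has zero $K_T$-theory. So restriction to $t=0$ is an isomorphism. Restrict $\sigma$ to $(F_T^*)^{\mathfrak s}$, lift it to $X_{\mathfrak s}$, and restrict to $t=1$. This defines an $R(T)$-linear map $\sigma\mapsto\sigma_{\mathfrak s}$.

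The *support* of a bundle morphism is the set where it is not invertible. Call an equivariant morphism on an invariant open subset of $F^*$ *proper* if its support is closed in $F^*$ and $\mu$ is proper on that support.

**Lemma 1.**

(a) *Every class $\sigma$ has a proper representative, and any proper representative restricts on $Z_{\mathfrak s}$ to $\sigma_{\mathfrak s}$.*

(b) *If $0\in\mathcal S$ and $j:M_0\to M$ is the inclusion, then $(j_*\tau)_0=\tau$.*

*Proof.* (a) The support of a homogeneous representative is a closed cone that meets $\mu^{-1}(0)$ only in the zero section. Since $M$ is compact, $|\mu(\xi)|\ge c|\xi|$ on this cone for some $c>0$. So the representative is proper. Any proper representative has compact support on $X_{\mathfrak s}$, and therefore defines the required lift.

(b) The part of $X_0$ over $M_0$ is open. It is identified with $F_T^*(M_0)\times[0,1]$ by $(\xi,t)\mapsto(\xi+t\theta_0,t)$. The pullback of $\tau$, extended by zero, is the lift of $j_*\tau$. ∎

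Let $\alpha$ be a weight of $\mathfrak s$ on $N_{\mathfrak s}\otimes\mathbb C$. By the tubular neighbourhood theorem, $\ker\alpha\in\mathcal S$. If $\alpha(\beta_{\mathfrak s})=0$, then $\beta_{\ker\alpha}=\beta_{\mathfrak s}$, contrary to genericity. Hence $N_{\mathfrak s}\otimes\mathbb C=N^-_{\mathfrak s}\oplus(N^-_{\mathfrak s})^*$, and
$$e_{\mathfrak s}=(-1)^{\operatorname{rk}N^-_{\mathfrak s}}(\det N^-_{\mathfrak s})^{-1}\lambda_{-1}(N^-_{\mathfrak s})^2 .$$
Only finitely many weights $\alpha$ occur, because $M^{\mathfrak s}$ is compact.

Consider the ring of formal sums of virtual $T$-bundles on $M_{\mathfrak s}$, graded by $S$-weights $\chi$, in which for each $c$ only finitely many weights satisfy $\chi(\beta_{\mathfrak s})\ge c$. The series $e_{\mathfrak s}^{-1}$ is the inverse of $e_{\mathfrak s}$ in this ring.

The connected group $S$ acts trivially on $M_{\mathfrak s}$, hence on the holonomy covers of its leaves. A class of $S$-weight $\chi$ therefore has index supported on $\{\lambda:\lambda|_{\mathfrak s}=\chi\}$. The class $\sigma_{\mathfrak s}$ has finitely many weights. So the sum
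$$I_{\mathfrak s}(\sigma):=\operatorname{Ind}(\sigma_{\mathfrak s}\otimes e_{\mathfrak s}^{-1})$$
is finite at each $\lambda$, and for some constant $c$,
$$I_{\mathfrak s}(\sigma)(\lambda)=0\quad\text{whenever }\langle\lambda,\beta_{\mathfrak s}\rangle>c.\tag{1}$$

## 4. Proof of Theorem A

Put $\Delta_M(\sigma)=\operatorname{Ind}(\sigma)-\sum_{\mathfrak s}I_{\mathfrak s}(\sigma)$. The map $\Delta_M$ is $R(T)$-linear. We show that $\Delta_M(\sigma)$ satisfies many difference equations and vanishes at infinity in the direction $\gamma$. These two properties force it to be zero.

**Lemma 2.** *For the inclusion $i:M^{\mathfrak h}\to M$, we have $\Delta_M(i_!\tau)=\Delta_{M^{\mathfrak h}}(\tau)$.*

*Proof.* The isotropy algebras of $M^{\mathfrak h}$ are the $\mathfrak s\in\mathcal S$ that contain $\mathfrak h$, so $\gamma$ is generic for $M^{\mathfrak h}$. The indices agree by (F3).

Choose a proper representative of $\tau$. Its product with the Thom symbol has the same support, so it is a proper representative of $i_!\tau$. Apply Lemma 1(a).

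If $\mathfrak s\not\supset\mathfrak h$, then $M_{\mathfrak s}\cap M^{\mathfrak h}=\emptyset$. The support misses $Z_{\mathfrak s}$, and $I_{\mathfrak s}(i_!\tau)=0$.

If $\mathfrak s\supset\mathfrak h$, then $Z_{\mathfrak s}\subset(F^*)^{\mathfrak h}$. There the Thom symbol restricts to $\lambda_{-1}(N\otimes\mathbb C)$, where $N$ is the normal bundle of $M^{\mathfrak h}$. So
$$(i_!\tau)_{\mathfrak s}=\tau_{\mathfrak s}\otimes\lambda_{-1}(N\otimes\mathbb C).$$
The Euler class $e_{\mathfrak s}$ for $M$ is the one for $M^{\mathfrak h}$ times this same factor. The factor cancels, and $I_{\mathfrak s}(i_!\tau)=I_{\mathfrak s}(\tau)$. ∎

Suppose that $\gamma\ne0$. Call a function $f$ from $\Lambda$ to an abelian group *negligible* if $f(\lambda_n)=0$ for all large $n$ whenever
$$|\lambda_n|\to\infty,\qquad \lambda_n/|\lambda_n|\to\gamma/|\gamma|.\tag{2}$$
Negligible functions form an $R(T)$-module.

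**Lemma 3.** *If $0\in\mathcal S$, $\gamma\ne0$ and $\sigma_0=0$, then $\operatorname{Ind}(\sigma)$ is negligible.*

*Proof. Step 1: choice of an operator.* Here $X_0=\mu^{-1}([0,1]\gamma)$. The lift of $\sigma$ vanishes at $t=1$, so it comes from $\mu^{-1}([0,1)\gamma)$. This set is open in the closed cone
$$X_+=\mu^{-1}(\mathbb R_{\ge0}\gamma).$$
Extending by zero, we see that $\sigma$ is the restriction of a class in $K_T(X_+)$.

The unit disc part of $X_+$ retracts onto $M$. So this class is given by bundles $E^\pm$ on $M$ and a unitary isomorphism between them over $X_+\cap S^*F$. Extend the isomorphism to a smooth invariant symbol, unitary near that set, after a small homotopy if necessary. Quantizing, we represent $\operatorname{Ind}(\sigma)$ by an invariant, odd, self-adjoint operator $P$ of order zero, whose symbol $p$ satisfies $p^2=1$ on $X_+\cap S^*F$.

*Step 2: a limit along the sequence.* Let $(\lambda_n)$ satisfy (2), and let $q_n$ be the projection onto the $\lambda_n$-weight submodule of $\mathcal E$. Finite sums of weight vectors are dense, so $q_nu\to0$ for every $u\in\mathcal E$. Hence $\|Kq_n\|\to0$ for every compact operator $K$.

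Let $\Psi^T$ be the norm closure of the invariant operators of order zero. Restriction gives a $*$-homomorphism
$$\Psi^T\longrightarrow\prod_n\mathcal L(q_n\mathcal E)\Big/\bigoplus_n\mathcal L(q_n\mathcal E).$$
It kills compact operators. By (F1), it factors through a $*$-homomorphism $\kappa$ defined on $C(S^*F,\operatorname{End}E)^T$.

*Step 3: $\kappa$ only sees $X_+$.* Choose an invariant operator $C$ of order $-1/2$ with principal symbol $|\xi|^{-1/2}$. Then $C^*L_YC\in\Psi^T$ has symbol $\langle\mu,Y\rangle$ on $S^*F$, and
$$C^*L_YC\,q_n=\langle\lambda_n,Y\rangle\,C^*C\,q_n .$$
Taking $Y=\lambda_n/|\lambda_n|$ shows that the positive operators $|\lambda_n|C^*Cq_n$ are uniformly bounded. Let $b\ge0$ be their class in the quotient. By (2),
$$\kappa(\langle\mu,Y\rangle)=\langle\gamma/|\gamma|,Y\rangle\,b\qquad(Y\in\mathfrak t).$$
The joint spectrum of the components of $\kappa(\mu)$ therefore lies in the ray $\mathbb R_{\ge0}\gamma$. If $d$ is the distance to this ray, then $\kappa(d\circ\mu)=0$.

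*Step 4: conclusion.* By compactness, for every $\varepsilon>0$ there is $c_\varepsilon$ with
$$\pm(p^2-1)\le\varepsilon+c_\varepsilon\,d\circ\mu\quad\text{on }S^*F.$$
Thus $\kappa(p^2-1)=0$, which means that $\|(P^2-1)q_n\|\to0$. For large $n$ the operator $P$ is invertible on $q_n\mathcal E$, and so $\operatorname{Ind}(\sigma)(\lambda_n)=0$. ∎

**Lemma 4.** *Let $f$ be negligible. Suppose that for every subspace $\mathfrak h\ne0$, some element of $\mathcal P_{\mathfrak h}$ kills $f$. Then $f=0$.*

*Proof.* Suppose that $f\ne0$. Among the nonzero elements of $R(T)f$, choose $g$ whose group of periods $\Pi=\{\lambda:e^\lambda g=g\}$ has maximal rank.

Suppose that $\mathfrak h=\Pi^\perp$ is nonzero. Some product $\prod_k(1-e^{\lambda_k})$, with all $\lambda_k|_{\mathfrak h}\ne0$, kills $g$. Apply its factors one at a time, and let $g'$ be the last nonzero result. Then $g'$ has all the periods in $\Pi$, and also a period $\lambda_k$ outside the span of $\Pi$. This contradicts maximality.

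So $\Pi$ has finite index in $\Lambda$. Every coset of $\Pi$ contains a sequence satisfying (2). Since $g$ is negligible and constant on cosets, $g=0$, a contradiction. ∎

*Proof of Theorem A.* We use induction on $\dim M$, for all tori at once. We may assume that $M$ is connected.

Let $S_0$ be the identity component of the kernel of the action. Its Lie algebra $\mathfrak s_0$ is the least element of $\mathcal S$. The group $K_T(F_T^*)$ is spanned by the classes $e^\lambda\sigma'$ with $\sigma'\in K_{T/S_0}(F_T^*)$. For $\sigma'$, the assertion is the theorem for $T/S_0$ and the generic vector $\gamma_{\mathfrak s_0}$. Indeed, the $\gamma_{\mathfrak s}$ are unchanged, and the $\beta_{\mathfrak s}$ change by $\beta_{\mathfrak s_0}$, which acts trivially on $N_{\mathfrak s}$. So we may assume that $0\in\mathcal S$.

If $\mathcal S=\{0\}$, the theorem is Lemma 1(b). This covers dimension zero. Otherwise $\gamma\ne0$, and we apply Lemma 4 to $f=\Delta_M(\sigma)$.

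*The function $f$ is negligible.* For $\mathfrak s\ne0$, genericity gives $\langle\gamma,\beta_{\mathfrak s}\rangle=|\beta_{\mathfrak s}|^2>0$. So $I_{\mathfrak s}(\sigma)$ is negligible by (1). By (F2),
$$\operatorname{Ind}(\sigma)-I_0(\sigma)=\operatorname{Ind}(\sigma-j_*\sigma_0),$$
and this is negligible by Lemmas 1(b) and 3.

*The difference equations hold.* Let $\mathfrak h\ne0$, and let $i:M^{\mathfrak h}\to M$ have normal bundle $N$. The composite
$$K_T\big((F_T^*)^{\mathfrak h}\big)\xrightarrow{\,i_!\,}K_T(F_T^*)\xrightarrow{\text{restriction}}K_T\big((F_T^*)^{\mathfrak h}\big)$$
is multiplication by $\lambda_{-1}(N\otimes\mathbb C)$. Now invert $\mathcal P_{\mathfrak h}$.

- The restriction becomes bijective, by (F5) applied to the complement of the fixed set.
- The composite becomes bijective, by the Thom isomorphism and (F5) applied to the complement of the zero section in $N\otimes\mathbb C\to(F_T^*)^{\mathfrak h}$.

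So $i_!$ becomes bijective. Hence $r\sigma=i_!\tau$ for some $r\in\mathcal P_{\mathfrak h}$ and some $\tau$. Every component of $M^{\mathfrak h}$ has smaller dimension than $M$. Lemma 2 and the induction hypothesis give $rf=\Delta_{M^{\mathfrak h}}(\tau)=0$.

Lemma 4 now gives $f=0$. ∎

**Example.** Let $S^1$ rotate $\mathbb C\subset S^2$. The symbol of $\partial/\partial\bar z+z$ has index $\sum_{n\le0}t^n$, and $\mu=-2|z|^2$ on its support. For $\gamma>0$ we have $\sigma_0=0$, and the fixed point contributes $\sum_{n\le0}t^n$. For $\gamma<0$ the fixed point contributes $-\sum_{n>0}t^n$. The support then meets $Z_0$ in one free orbit, which contributes $\sum_{n\in\mathbb Z}t^n$.

## 5. The basic index

In this section $(M,F)$ is a closed manifold with a Riemannian foliation of codimension $q$, and $Q=TM/F$. No group action is given. As in [EK], let $E^\pm$ be Hermitian foliated bundles, of ranks $n_\pm$, with basic unitary connections.

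Let $D$ be a basic differential operator from $E^+$ to $E^-$ whose transverse symbol $\sigma_D$ is invertible on $Q^*\smallsetminus0$. Its index on basic sections is $\operatorname{ind}_bD$. We use Theorem A only for a single leaf.

### The data

Let $P\to M$ be the bundle of triples of orthonormal frames of $Q$, $E^+$ and $E^-$. Its structure group is
$$K=O(q)\times U(n_+)\times U(n_-)\ \subset\ K'=U(q)\times U(n_+)\times U(n_-).$$
Let $T\subset K'$ be the diagonal torus.

The connections give a transverse parallelism of the lifted foliation on $P$. By Molino's theorem [Mo], its leaf closures are the fibres of a $K$-equivariant fibre bundle $P\to W_P$ over a closed manifold. Put $W=K'\times_KW_P$.

The standard representations of $K$ define $K'$-bundles on $W$, again denoted $Q$ and $E^\pm$. The horizontal fields of the parallelism project to $W_P$, and induce a bundle map $\rho:Q\to TW$. Put $\mathcal V=Q\oplus\mathfrak t^\perp$, where $\mathfrak t^\perp\subset\mathfrak k'$. The map $(u,Y)\mapsto\rho(u)-Y_W$ on $Q\oplus\mathfrak k'$ is surjective, so we have an exact sequence of $T$-bundles
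$$0\to\mathfrak m\xrightarrow{(v,\nu)}\mathcal V\oplus\mathfrak t\to TW\to0 .$$
The kernel $\mathfrak m$ is the *Molino bundle*. Its fibres are the algebras of transverse Killing fields whose orbits are the leaf closures in $P$.

The symbol $a=\sigma_D\boxtimes\sigma_{\bar\partial}$ on $\mathcal V^*$ is invertible off the zero section. Apply the notation of §1 to the $T$-manifold $W$, with a generic $\gamma$. Put
$$\mathcal Z_{\mathfrak s}=\{\eta\in(\mathcal V^*)^{\mathfrak s}:\ \eta\circ v+\gamma_{\mathfrak s}\circ\nu=0\text{ on }\mathfrak m\}.$$
For $g\in T/S$, let $\mathcal O_{\mathfrak s}^g=[W_{\mathfrak s}^g/(T/S)]$, and let $N_{\mathfrak s,g}$ be the normal bundle of $W_{\mathfrak s}^g$ in $W_{\mathfrak s}$. We write $[\,\cdot\,]^S$ for the $S$-invariant part. It involves only finitely many terms of $e_{\mathfrak s}^{-1}$.

**Theorem B.** *The orbifold $[\mathcal Z_{\mathfrak s}^g/(T/S)]$ is an affine bundle modelled on $T^*\mathcal O_{\mathfrak s}^g$. With the corresponding orientation,*
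$$\operatorname{ind}_bD=\sum_{\mathfrak s\in\mathcal S}\ \sum_{g\in T/S}\ \int_{[\mathcal Z_{\mathfrak s}^g/(T/S)]}\frac{\operatorname{ch}_g\big([a\otimes e_{\mathfrak s}^{-1}]^S\big)\,\operatorname{Td}(T\mathcal O_{\mathfrak s}^g\otimes\mathbb C)}{\operatorname{ch}_g\lambda_{-1}(N_{\mathfrak s,g}\otimes\mathbb C)} .\tag{3}$$
*The sum is finite, and the integrands have compact support.*

*Proof.* We first recall the reduction of [EK; BKR, §3]. Basic sections of $E^\pm$ are $K$-equivariant basic functions $P\to\mathbb C^{n_\pm}$. These are constant on leaf closures, so they are $K$-equivariant functions on $W_P$.

Write $D=\sum_kb_k\nabla^k$ with basic coefficients $b_k$. On $P$, the derivative $\nabla$ is differentiation along the horizontal fields. Projecting these fields gives a $K$-invariant operator on $W_P$, with symbol $\sigma_D(\rho^*\xi)$, which acts as $D$ on invariant sections. It is $K$-transversally elliptic, because $\rho(Q)$ and the orbit directions span $TW_P$. Thus $\operatorname{ind}_bD$ is the multiplicity of the trivial representation in its index.

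Dualizing the exact sequence gives
$$T^*W=\{(\eta,c)\in\mathcal V^*\oplus\mathfrak t^*:\eta\circ v+c\circ\nu=0\},\qquad \mu(\eta,c)=c .$$
By (F4), $\operatorname{ind}_bD=\operatorname{Ind}(\sigma)(0)$ for the $T$-symbol $\sigma(\eta,c)=a(\eta)$. Its support lies in $\{\eta=0\}$, so it is proper.

The level set $Z_{\mathfrak s}$ of §3 is exactly $\mathcal Z_{\mathfrak s}$, which proves the first assertion. Lemma 1(a) gives $\sigma_{\mathfrak s}=a|_{\mathcal Z_{\mathfrak s}}$. Evaluate Theorem A at $\lambda=0$. Only the $S$-invariant part of each term contributes. Applying (F6) to the action of $T/S$ on $W_{\mathfrak s}$ gives (3). ∎

### Locality

All bundles in (3) inherit metrics and connections from the trivial bundles on $W_P$ and from the exact sequence. With a fixed cutoff function, the Chern character of $a$ has a Chern–Weil representative supported in $|\eta|\le1$. The set $\mathcal Z_{\mathfrak s}$ is closed in $\mathcal V^*$, so it meets this disc bundle in a compact set.

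Each integrand is therefore a compactly supported differential form. It is computed locally from the transverse metric, the connections, $\sigma_D$ and Molino's Killing fields. The formula is local in the same sense as Kawasaki's.

### Integration along the fibres

Over $W_{\mathfrak s}$ the kernel of $v$ is $\mathfrak s$. So $H_{\mathfrak s}=v(\mathfrak m^{\mathfrak s})\cong\mathfrak m^{\mathfrak s}/\mathfrak s$ is a subbundle of $\mathcal V^{\mathfrak s}$. The quotient is the tangent bundle of the orbifold. Define a section $\psi_{\mathfrak s}$ of $H_{\mathfrak s}^*$ by
$$\psi_{\mathfrak s}(v(\zeta))=-\gamma_{\mathfrak s}(\nu(\zeta)).$$
Then $\mathcal Z_{\mathfrak s}=\{\eta:\eta|_{H_{\mathfrak s}}=\psi_{\mathfrak s}\}$. The compactness just noted shows that $\{|\psi_{\mathfrak s}|\le1\}$ is compact.

Pulling back the Thom class by $\psi_{\mathfrak s}$ gives a compactly supported Euler class $\operatorname{Eul}(H^g_{\mathfrak s},\psi_{\mathfrak s})$ on $\mathcal O^g_{\mathfrak s}$, with orientation coefficients. By multiplicativity of Thom classes, each integral in (3) equals
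$$\pm\int_{\mathcal O_{\mathfrak s}^g}\operatorname{Eul}(H^g_{\mathfrak s},\psi_{\mathfrak s})\ \pi_*\operatorname{ch}_g\big([a\otimes e_{\mathfrak s}^{-1}]^S\big)\ \frac{\operatorname{Td}(T\mathcal O_{\mathfrak s}^g\otimes\mathbb C)}{\operatorname{ch}_g\lambda_{-1}(N_{\mathfrak s,g}\otimes\mathbb C)} .\tag{4}$$
Here $\pi_*$ integrates over the fibres of the fixed part of $\mathcal V^*$. The sign on each component is the orientation sign of the Thom isomorphism.

The choice of $\gamma$ can be removed by averaging over the standard Gaussian measure on $\mathfrak t$. The Euler class depends only on $\gamma_{\mathfrak s}$, and $e_{\mathfrak s}^{-1}$ only on $\beta_{\mathfrak s}$. Each takes finitely many values, and the two variables are independent. So each factor may be replaced by its own average. The symmetry $\gamma_{\mathfrak s}\mapsto-\gamma_{\mathfrak s}$ then removes every term in which $H^g_{\mathfrak s}$ has odd rank.

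**Example.** The Euler class terms cannot be dropped, even for an abelian Molino sheaf. Let $R\subset M_2(\mathbb R)$ be a maximal order in an indefinite quaternion division algebra over $\mathbb Q$. Let $\Gamma$ be a torsion-free subgroup of finite index in its units of norm one. Then $\Sigma=\Gamma\backslash\mathbb H^2$ is a closed surface, of genus $h\ge2$.

Foliate the torus bundle $\mathbb H^2\times_\Gamma(M_2(\mathbb R)/R)$ by the planes in the fibres along which the second column is constant. The leaf closures are the tori, because the division algebra has no proper nonzero left ideal. The Molino bundle is the flat Fuchsian $\mathbb R^2$-bundle, of Euler number $\pm(h-1)$.

All isotropy groups are trivial, so the stratum over which [GL] integrate is empty. For the signature symbol, (4) gives $\pm4(h-1)$. This agrees with the fact that $H^1(\Gamma;\mathbb R^2)$ has dimension $4h-4$ and a definite intersection form.

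## 6. The longitudinal index theorem

We return to the setting of §2, with $G$ any compact Lie group.

### The index with coefficients

Let $X$ be a foliated $G$-manifold with foliation algebra $J_X$. Let $\Psi_X$ be the closure of the compactly supported scalar leafwise operators of order zero. Let $\Psi_X^0$ be the ideal of operators whose symbol vanishes on $\Sigma_X=F_G^*\cap S^*F$.

This ideal is the closed span of $J_X$ and the operators $RL_Y$ with $R$ of order $-1$. For $f\in C^\infty(G)$, the operator $L_Y\int f(g)U_g\,dg$ is a bounded multiplier of $J_X$. Hence $(A_g)\mapsto\int A_gU_g\,dg$ defines a $*$-homomorphism $\Psi_X^0\rtimes G\to J_X$.

The algebra $C_0(F_G^*)$ is the mapping cone of $C_0(X)\to C_0(\Sigma_X)$. It maps to the cone of the surjection $\Psi_X\to C_0(\Sigma_X)$, which has the same $K$-theory as $\Psi_X^0$. With the Green–Julg isomorphism, we obtain
$$m_X:\ K_G^j(F_G^*)\to K_j^G(\Psi_X^0)\cong K_j(\Psi_X^0\rtimes G)\to K_j(J_X).\tag{5}$$
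The first arrow quantizes the symbol. The remaining maps compress the operator by the projection $\int U_g\,dg$. Therefore
$$\operatorname{Ind}(\sigma)(V)=m_X(\sigma\otimes V^*).$$

Now take for $X$ a nonzero Euclidean representation $\mathbb E$, as a single leaf. Then $J_{\mathbb E}=\mathcal K(L^2\mathbb E)$, and all the algebras above are nuclear. Tensor them with $B$, letting $G$ act on $B$ through the unitaries $U_g$. Then (5) gives
$$m_{\mathbb E}^B:K_j^G\big(C_0(T_G^*\mathbb E)\otimes B\big)\to K_j(B),\qquad \partial_{\mathbb E}^B(x)(V):=m_{\mathbb E}^B(x\otimes V^*).$$

This is the index on $\mathbb E$ with coefficients in $B$. After untwisting the inner action on $B$, it is descent followed by the product with the class in $KK(C_0(T^*_G\mathbb E)\rtimes G,\mathbb C)$ defined by (5). That class computes Atiyah's index on $\mathbb E$. In [BB, §5.2] this map is described through Kasparov's Dirac element, with the details deferred. We take (5) as its definition.

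### The topological index

Choose a $G$-embedding $i:M\to\mathbb E$. Put
$$\mathcal A=\{(x,w)\in M\times\mathbb E:\ w\perp di(F_x),\ |w|<r\},\qquad \pi(x,w)=i(x)+w.$$
Foliate $\mathcal A$ by the preimages of the leaves of $M$. For small $r$, the map $\pi$ is a local diffeomorphism from each leaf to $\mathbb E$. So the leafwise cotangent bundle of $\mathcal A$ is $\mathcal A\times\mathbb E^*$, and its transverse part is $\mathcal A_G=\mathcal A\times_{\mathbb E}T_G^*\mathbb E$. The zero section $\iota$ gives
$$\iota_!:K_G^j(F_G^*)\to K_G^j(\mathcal A_G).$$

The map $(x,w)\mapsto(x,\pi(x,w))$ embeds $\mathcal A$ as a transversal to the foliation $F\times0$ of $M\times\mathbb E$. For small $\delta$, the leafwise $\delta$-discs of $F\times0$ centred on $\mathcal A$ are disjoint and form a tubular neighbourhood.

Choose a smooth invariant family of real functions $\chi_a$, $a\in\mathcal A$, of $L^2$-norm one, supported in the discs of radius $\delta/2$. The formula
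$$\varphi(f)(e)=\sum_{\pi(a)=e}f(a)\,|\chi_a\rangle\langle\chi_a|$$
defines an equivariant, $C_0(\mathbb E)$-linear $*$-homomorphism $\varphi:C_0(\mathcal A)\to C_0(\mathbb E)\otimes B$. It induces a homomorphism $C_0(\mathcal A_G)\to C_0(T_G^*\mathbb E)\otimes B$. The resulting map $\varphi_*$ on $K$-theory is the Morita extension map of the transversal. The topological index of [BB] is
$$\operatorname{Ind}^{\rm top}=\partial_{\mathbb E}^B\circ\varphi_*\circ\iota_! .$$

**Theorem C.** $\operatorname{Ind}=\operatorname{Ind}^{\rm top}$ *on* $K_G^j(F_G^*)$.

*Proof.* The maps $\iota_!$ and $\varphi_*$ are $R(G)$-linear. By (F3), it suffices to prove that
$$m_{\mathbb E}^B\circ\varphi_*=m_{\mathcal A},$$
where $K_*(J_{\mathcal A})=K_*(B)$ by Morita equivalence. We construct a morphism between the two versions of (5).

For $x\in M$, let $\mathcal G_x$ be the holonomy cover of the leaf through $x$. The corresponding holonomy cover for $\mathcal A$ is $\widetilde{\mathcal A}_x=\mathcal G_x\times_M\mathcal A$. Give it the measure pulled back from $\mathbb E$. The discs lift to disjoint discs in $\mathcal G_x\times\mathbb E$. Hence
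$$(\Omega u)(y,e)=\sum_{a\in\widetilde{\mathcal A}_x,\ \pi(a)=e}u(a)\chi_a(y)$$
is a $G$-equivariant isometry $L^2(\widetilde{\mathcal A}_x)\to L^2(\mathcal G_x\times\mathbb E)$.

As $x$ varies, these isometries embed the Morita bimodule of $J_{\mathcal A}$ and $B$ into $L^2(\mathbb E)\otimes B$. Put $\Phi(A)=\Omega A\Omega^*$ in every regular representation. Then $\Phi$ sends continuous compactly supported kernels to such kernels. So it maps $J_{\mathcal A}$ into $J_{\mathbb E}\otimes B$, and it induces the Morita identification. On $C_0(\mathcal A)$ it equals $\varphi$.

*Claim: $\Phi$ maps $\Psi_{\mathcal A}$ into $\Psi_{\mathbb E}\otimes B$, and induces $\varphi\otimes\mathrm{id}$ on the symbol algebra $C_0(\mathcal A)\otimes C(S(\mathbb E^*))$.*

The algebra $\Psi_{\mathcal A}$ is the closed span of $J_{\mathcal A}$ and the operators
$$(Au)(a)=f(a)\int k(z)\,u(a-z)\,dz .$$
Here $f\in C_c^\infty(\mathcal A)$, and $k$ is the kernel of a classical translation-invariant operator $A_k$ of order zero on $\mathbb E$. The point $a-z$ is the point near $a$, on the same leaf, that lies over $\pi(a)-z$. We take the support of $k$ so small that $a-z$ is defined for all $a\in\operatorname{supp}f$.

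The kernel of $\Phi(A)-\varphi(f)(A_k\otimes1)$ at the pair $(y,e)$, $(y',e-z)$ is
$$\sum_{\pi(a)=e}\chi_a(y)\,f(a)\,k(z)\,\big(\chi_{a-z}(y')-\chi_a(y')\big).$$
The last factor is smooth and vanishes at $z=0$. Each $z_\ell k(z)$ is the kernel of an operator of order $-1$, hence is integrable. So the displayed kernel is dominated by an integrable function of $z$. It is also continuous off $z=0$ and compactly supported in $\mathcal G\times\mathbb E\times\mathbb E$. Cutting it off near $z=0$ and applying Schur's test shows that it lies in $J_{\mathbb E}\otimes B$. This proves the claim.

The set $\Sigma_{\mathcal A}$ is the preimage of $\Sigma_{\mathbb E}$, and $\varphi$ is $C_0(\mathbb E)$-linear. Hence $\Phi$ maps $\Psi^0_{\mathcal A}$ into $\Psi^0_{\mathbb E}\otimes B$, and it is compatible with the mapping cones. It commutes with the last arrow of (5), because $\Omega$ intertwines the representations of $G$. Naturality of $K$-theory gives $m_{\mathbb E}^B\circ\varphi_*=m_{\mathcal A}$. ∎

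The introduction of [BB] defers the study of higher distributional indices. Theorem C shows that they always exist.

**Corollary.** *Let $\sigma\in K_G^j(F_G^*)$. Some positive multiple of $\operatorname{Ind}(\sigma)$ is a finite sum $\sum_k\operatorname{Ind}(\tau_k)\,b_k$, with $\tau_k\in K_G^0(T_G^*\mathbb E)$ and $b_k\in K_j(B)$. Consequently, for every homomorphism $\omega:K_j(B)\to\mathbb C$, the series*
$$\sum_{V\in\widehat G}\omega\big(\operatorname{Ind}(\sigma)(V)\big)\,\chi_V$$
*converges to a distribution on $G$.*

*Proof.* Since the action on $B$ is inner,
$$(C_0(T_G^*\mathbb E)\otimes B)\rtimes G\cong(C_0(T_G^*\mathbb E)\rtimes G)\otimes B.$$
The first factor on the right is separable and of type I. By the Künneth theorem [Sc], the cokernel of the external product is a Tor group, hence is torsion. So a positive multiple of $\varphi_*\iota_!\sigma$ is a finite sum of external products. On these, $\partial_{\mathbb E}^B$ is Atiyah's index tensored with the identity, and Atiyah's index is zero on odd classes. Theorem C gives the first assertion. The second follows because Atiyah's index is a distribution [A]. ∎
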